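# On-Chip Interference of a Superconducting Microsphere at the Vibration Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the on-chip double-slit experiment of Pino *et al.* can be run with a hundred times more vibration, and we prove that little further gain is possible against broadband noise. The constant inverted potentials are replaced by a curvature ramp along which the arm separation follows a cubic spline. For the same sphere ($2\times10^{13}$ amu), slit separation (0.5 μm), run time (0.6 s) and peak curvature, the dephasing caused by white vibration noise falls by a factor $2\times10^4$. A flat level of $10^{-16}\ \mathrm{m}/\sqrt{\mathrm{Hz}}$ then gives a visibility of 0.72, whereas the original scheme needs $10^{-18}\ \mathrm{m}/\sqrt{\mathrm{Hz}}$ at 50 Hz. In a 1.3 s run, the same level allows a separation equal to the diameter of the sphere. Conversely, we derive a sharp bound on the visibility of every experiment tied to the chip, whatever potentials, measurements and feedback it uses. The ramp comes within 20% of this bound in noise amplitude. We also bound the information that any such experiment can gain on the Diósi–Penrose model, and show that an ideal ramp collects over 90% of it in the weak-signal limit.

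## I. Introduction

Quantum interference has now been observed with particles of about $1.7\times10^5$ amu [1]. Testing gravitationally-induced decoherence [2] in its weakest form, with the mass smeared over the whole body, calls for much heavier objects. Radiation searches constrain only smearing lengths of atomic size [3].

Pino, Prat-Camps, Sinha, Venkatesh and Romero-Isart [4] proposed a double slit for a levitated superconducting sphere of $2\times10^{13}$ amu, in which inverted potentials accelerate the dynamics. These potentials also transmit the motion of the chip to the sphere. Vibrations are the dominant source of decoherence in that proposal and one of its two obstacles to larger masses. It assumes $10^{-16}\ \mathrm{m}/\sqrt{\mathrm{Hz}}$ below 1 Hz and $10^{-18}\ \mathrm{m}/\sqrt{\mathrm{Hz}}$ at 50 Hz.

Expansion in inverted potentials has since been analyzed further [5,6] and demonstrated [7]. Interference in nonharmonic potentials has been proposed [8] and classified [9], and a recent scheme for picogram superconductors reaches an extension of about 100 pm [10]. Static quartic potentials have been optimized numerically against position noise [11]. For guided and Stern–Gerlach interferometers, noise has been related to the arm trajectories [12], and these have been optimized within a given scheme [13]. Protocol-independent bounds are known that follow from the finite size [14] or the recoil [15] of the apparatus. To our knowledge, none of these works determines the best visibility that *any* protocol can reach for a given vibration spectrum and run time.

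Here we determine it, and use the answer to redesign the interferometer of Ref. [4]. We obtain (i) a sharp limit on the visibility for every Gaussian vibration spectrum, (ii) a limit on tests of the Diósi–Penrose (DP) model, and (iii) an explicit protocol with bounded curvature that nearly reaches both. Three tools are borrowed: the classical simulation argument of quantum metrology [16], linear estimation in Gaussian noise [17], and the design of a potential from a prescribed trajectory [18].

Section II derives the two limits. Section III presents the protocol and its exact interference pattern, and Sec. IV discusses its realization on a chip. Section V works out two examples, whose parameters are listed in the Appendix. We conclude in Sec. VI.

## II. Challenges

### A. Vibrations

Let the chip be displaced along $x$ by $u(t)$, a centered stationary Gaussian process with continuous paths. Its spectrum is $S(\omega)=\int dt\,\langle u(t)u(0)\rangle e^{i\omega t}$, as in Ref. [4]. A run lasts from the end of cooling, $t=0$, to the end of the readout, $t=T$. We call an experiment *chip-referenced* if a sphere of mass $M$ evolves under

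$$\hat H=\frac{\hat p^2}{2M}+\hat H_c\big(\hat x-u(t),t\big)-F(t)\hat x. \tag{1}$$

The function $\hat H_c$ is arbitrary. Its values are operators on auxiliary systems, such as circuits, spins and memories, whose initial state is independent of $u$ and from which the outcome is read. Instantaneous operations that depend on $\hat x-u(t)$ are also allowed. This covers anharmonic potentials, slits, gratings, measurements and feedback. It excludes an independent inertial reference, such as a second test mass. The homogeneous force $F$ will serve as a probe.

The initial state is any fixed state displaced by $a$ in position and $Mb$ in momentum. Here $a$ and $b$ are centered Gaussian variables with variances $\sigma_a^2$ and $\sigma_b^2$, independent of each other and of $u$. A thermal state with occupation $\bar n>0$ in a trap of frequency $\omega_1$ has this form, with $\sigma_a^2=\hbar\bar n/(M\omega_1)$ and $\sigma_b=\omega_1\sigma_a$.

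Let $y(t)$ solve $M\ddot y=F$ with $y(0)=a$ and $\dot y(0)=b$. Pass to the frame that follows $y$ by means of the unitary $\exp[i(M\dot y\hat x-y\hat p)/\hbar]$. Up to a c-number, the Hamiltonian becomes

$$\frac{\hat p^2}{2M}+\hat H_c\big(\hat x-w(t),t\big),\qquad w\equiv u-y, \tag{2}$$

and the initial state no longer depends on $a$ and $b$. Hence **the probability of any outcome $E$ is the average of a fixed functional $\Pi_E[w]\in[0,1]$ of the classical path $w$.** No chip-referenced experiment learns more about $F$ than an observer who is handed this path. We write $w_0=u-a-bt$ for the path at $F=0$.

### B. Limit on the visibility

A kick $F=\hbar q\,\delta(t-t_*)$ multiplies the wave function by $e^{iqx}$. It therefore inserts a phase $qd$ between two arms that are a distance $d$ apart at time $t_*$. We say that an experiment shows fringes of visibility $\mathcal V$ at separation $d$ if the probability of some outcome has the form

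$$P(q)\propto e^{-q^2/2W^2}\,[1+\mathcal V\cos(qd+\phi)],\qquad 0<W\le\infty, \tag{3}$$

with $q$ measured from the center of the envelope. In a double slit the kick translates the pattern on the screen, so this is the usual definition.

The kick gives $w=w_0-(\hbar q/M)\varphi_{t_*}$, where $\varphi_{t_*}(t)\equiv\max(t-t_*,0)$. Define

$$Q\equiv\inf\Big\{\mathrm{Var}\sum_j\mu_jw_0(t_j)\ :\ \sum_j\mu_j\varphi_{t_*}(t_j)=1\Big\},\qquad s_*^2\equiv\frac{M^2Q}{\hbar^2}, \tag{4}$$

where the infimum runs over finite sets of times $t_j\in[0,T]$ and real weights $\mu_j$.

**Limit 1.** *In every chip-referenced experiment, each outcome probability $P(q)$ is a function with values in $[0,1]$ convolved with a normalized Gaussian of variance $s_*^2$. In particular,*

$$\mathcal V\le e^{-s_*^2d^2/2}. \tag{5}$$

*If $S(\omega)\ge S_0/(1+\omega^2\tau_c^2)$, that is, if the spectrum has a white floor with correlation time $\tau_c$, then*

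$$\mathcal V\le\exp\left[-\frac{96\,M^2S_0\,d^2}{(1+\epsilon)\,\hbar^2T^3}\right], \tag{6}$$

$$\epsilon\equiv\frac{6\tau_c}{T}+\frac{192\tau_c^2}{T^2}+\frac{5S_0}{T\sigma_a^2}+\frac{192S_0}{T^3\sigma_b^2}. \tag{7}$$

In the case study $\epsilon\approx10^{-3}$.

To prove this, suppose $Q>0$, since otherwise there is nothing to show. The combinations admitted in Eq. (4) form an affine space. Let $Y$ be the element of least variance in its mean-square closure, so that $\mathrm{Var}\,Y=Q$. By minimality, $Y$ is uncorrelated with every combination whose weights satisfy $\sum_j\mu_j\varphi_{t_*}(t_j)=0$.

For each $t$, the variable $w_\perp(t)\equiv w_0(t)-\varphi_{t_*}(t)Y$ is a limit of such combinations. Being jointly Gaussian with $Y$, the process $w_\perp$ is thus independent of $Y$. Now

$$w=w_\perp-\frac{\hbar q'}{M}\varphi_{t_*},\qquad q'\equiv q-\frac{MY}{\hbar},$$

and $q'$ is Gaussian with mean $q$ and variance $s_*^2$. Averaging $\Pi_E$ over $w_\perp$ defines a function $P_*(q')\in[0,1]$. Averaging next over $q'$ gives the stated convolution.

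A bounded function is determined by its convolution with a Gaussian. For $W<\infty$, $P_*$ is integrable, and the decay of its Fourier transform requires $W>s_*$. Deconvolving Eq. (3) gives

$$P_*(q)\propto e^{-q^2/2(W^2-s_*^2)}\left[1+\mathcal V\,e^{\zeta s_*^2d^2/2}\cos(\zeta qd+\phi)\right],$$

with $\zeta=W^2/(W^2-s_*^2)\ge1$, and $\zeta=1$ for $W=\infty$. Positivity of $P_*$ implies Eq. (5). For a probability density, apply the argument to a small bin and let the bin shrink.

It remains to bound $Q$. Write a function $\varphi$ on $[0,T]$ as $\varphi=\lambda_0+\lambda_1t+h$, where $\lambda_0+\lambda_1t$ is its least-squares line. Extend $h$ outside $[0,T]$ by tails that decay exponentially with time constant $\tau_c$. Parseval's identity and the Cauchy–Schwarz inequality give

$$\Big[\sum_j\mu_jh(t_j)\Big]^2\le\frac1{S_0}\int_{-\infty}^{\infty}\!dt\,\big(h^2+\tau_c^2\dot h^2\big)\ \mathrm{Var}\sum_j\mu_ju(t_j).$$

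The variance of $\sum_j\mu_jw_0(t_j)$ exceeds that of $\sum_j\mu_ju(t_j)$ by $\sigma_a^2(\sum_j\mu_j)^2+\sigma_b^2(\sum_j\mu_jt_j)^2$. A second use of Cauchy–Schwarz therefore yields

$$\frac{\big[\sum_j\mu_j\varphi(t_j)\big]^2}{\mathrm{Var}\sum_j\mu_jw_0(t_j)}\le\frac1{S_0}\int_0^T\!h^2dt+\mathcal E[\varphi], \tag{8}$$

where $\mathcal E$ is the nonnegative quadratic form

$$\mathcal E[\varphi]\equiv\frac{\tau_c^2}{S_0}\int_0^T\!\dot h^2dt+\frac{\tau_c}{S_0}\big[h(0)^2+h(T)^2\big]+\frac{\lambda_0^2}{\sigma_a^2}+\frac{\lambda_1^2}{\sigma_b^2}.$$

Take $\varphi=\varphi_{t_*}$ and set $\theta=t_*/T$ and $\bar\theta=1-\theta$. Direct integration gives

$$\lambda_1=\bar\theta^2(3-2\bar\theta),\quad h(0)=-\lambda_0=\theta\bar\theta^2T,\quad h(T)=\theta^2\bar\theta\,T,\quad\int_0^T\!h^2dt=\frac{\theta^3\bar\theta^3T^3}{3}.$$

Thus $0\le\lambda_1\le1$, $|\dot h|\le1$, $|\lambda_0|\le4T/27$ and $h(0)^2+h(T)^2\le T^2/32$. It follows that

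$$\int_0^T\!h^2dt\le\frac{T^3}{192},\qquad\mathcal E[\varphi_{t_*}]\le\frac{\epsilon T^3}{192S_0}. \tag{9}$$

Equation (8) now gives $Q\ge192S_0/[(1+\epsilon)T^3]$, which proves Eq. (6).

### C. Limit on tests of gravitationally-induced decoherence

As in Ref. [4], we describe the DP model for a sphere of radius $R$ by the term $-\Lambda_G[\hat x,[\hat x,\hat\rho]]$, with $\Lambda_G=GM^2/(2R^3\hbar)$. This is equivalent to a white Gaussian force with $\langle F(t)F(t')\rangle=M^2A\,\delta(t-t')$ and $A\equiv G\hbar/R^3$.

**Limit 2.** *Let $S(\omega)\ge S_0/(1+\omega^2\tau_c^2)$. In any chip-referenced run, the relative entropy of the outcome distribution without the DP term, with respect to the one with it, obeys*

$$\mathcal D\le\frac{r^2}{4},\qquad r\equiv(1+3\epsilon)\,\frac{G\hbar\,T^4}{495\,R^3S_0}. \tag{10}$$

By Eq. (2) and the data-processing inequality, it suffices to bound the relative entropy between the two laws of $w$. This is the supremum of its values on finite sets of times. On such a set, let $C_0$ be the covariance matrix of $w_0$. The force adds $C_1=A\int_0^Tdt'\,\varphi_{t'}\varphi_{t'}^{\mathsf T}$. If $r_n\ge0$ are the eigenvalues of $C_0^{-1}C_1$, the relative entropy is

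$$\frac12\sum_n\Big[\ln(1+r_n)-\frac{r_n}{1+r_n}\Big]\le\frac14\sum_nr_n^2. \tag{11}$$

The nonzero $r_n$ are also the eigenvalues of $A\mathcal B$, where $\mathcal B$ is the integral operator with kernel $\varphi_t^{\mathsf T}C_0^{-1}\varphi_{t'}$. The maximum of the left side of Eq. (8) over the weights is $\varphi^{\mathsf T}C_0^{-1}\varphi$. Applying Eq. (8) to superpositions of the $\varphi_t$ therefore gives

$$0\le\mathcal B\le\mathcal G/S_0+\mathcal E'.$$

By Eq. (9), the positive operator $\mathcal E'$ has trace at most $\epsilon T^4/(192S_0)$. The kernel of $\mathcal G$ is $\int_0^Th_th_{t'}=\int_0^T\varphi_th_{t'}$, where $h_t$ is the least-squares residual of $\varphi_t$.

This kernel satisfies $\partial_t^4\mathcal G=\delta(t-t')$ and vanishes with its first derivative at $t=0$ and $t=T$. It is the Green function of a clamped beam, with eigenvalues $T^4/\beta_n^4$, where $\cos\beta_n\cosh\beta_n=1$. From

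$$\prod_n\Big(1-\frac{\beta^4}{\beta_n^4}\Big)=\frac{6(1-\cos\beta\cosh\beta)}{\beta^4}=1-\frac{\beta^4}{420}+\frac{\beta^8}{1247400}-\dots$$

we obtain $\sum_n\beta_n^{-8}=420^{-2}-2/1247400<495^{-2}$. The Hilbert–Schmidt norm is monotone on positive operators and bounded by the trace. Hence

$$\Big(\sum_nr_n^2\Big)^{1/2}\le\frac{AT^4}{S_0}\Big(\frac1{495}+\frac{\epsilon}{192}\Big)\le r,$$

which proves Eq. (10).

For $N$ runs with independent noise the bound is $Nr^2/4$, even if the runs are chosen adaptively. A test with both error probabilities at most 5% needs a relative entropy of at least $0.9\ln19$. It thus needs $N>10/r^2$ runs.

## III. Ramped interferometer: protocol

The protocol has five steps.

1. **Cooling** to occupation $\bar n$ in a trap of frequency $\omega_1$.
2. **Expansion** in a potential $M\kappa(t)(\hat x-u)^2/2$ from $t=0$ to $t_*$.
3. **Split** by a double slit at $t_*$.
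4. **Refocusing** in a potential of the same form from $t_*$ to $t_f$.
5. **Measurement** of the position relative to the chip at $t_f$.

Steps 1, 3 and 5 are those of Ref. [4]. Steps 2 and 4 replace its boost, free flight, rotation and inflation. We first solve the dynamics for any curvature $\kappa(t)$ and then choose it.

### A. Interference pattern

Let $f$ and $g$ be the solutions of $\ddot f=-\kappa f$ and $\ddot g=-\kappa g$ with

$$f(t_*)=1,\quad f(t_f)=0,\qquad g(t_*)=0,\quad\dot g(t_*)=1.$$

The arms that interfere on the screen are separated by $d\,f(t)$. The operators

$$\hat X=\dot g\hat x-g\hat p/M,\qquad\hat K=(f\hat p-M\dot f\hat x)/\hbar$$

satisfy $[\hat X,\hat K]=i$. Their Heisenberg equations contain only c-numbers:

$$d\hat X/dt=-g(\kappa u+F/M),\qquad\hbar\,d\hat K/dt=f(M\kappa u+F).$$

At the slit $\hat X=\hat x$, and at the screen $\hat K=-M\dot f(t_f)\hat x/\hbar$. We therefore label the screen by $k\equiv-M\dot f(t_f)[x-u(t_f)]/\hbar$.

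The slit applies an operator $m(\hat x-u(t_*))$. For a given realization of the noise, the run thus amounts to applying $m(\hat X(0)+\delta x)$ and measuring $\hat K(0)+\delta k$, where

$$\delta x=-\int_0^{t_*}\!g\,(\kappa u+F/M)\,dt-u(t_*), \tag{12}$$

$$\delta k=-\frac M\hbar\Big[\int_0^{t_f}\!\ddot f\,u\,dt-\dot f(t_f)u(t_f)\Big]+\frac1\hbar\int_0^{t_f}\!fF\,dt. \tag{13}$$

After averaging over the noise, the slit acts on a Gaussian state with covariance matrix $\Sigma=\Sigma^0+\mathcal N$. Here $\Sigma^0$ is the covariance of $(\hat X,\hat K)$ in the thermal state, with $\det\Sigma^0=(\bar n+\frac12)^2$, and $\mathcal N$ is that of $(\delta x,\delta k)$. With $v=\Sigma_{xx}$ and $c=\Sigma_{xk}/v$, its density matrix is

$$\psi(x)\psi^*(x')\,e^{-s^2(x-x')^2/2},\qquad s^2=\frac{\det\Sigma-1/4}{v}\le\Sigma_{kk}, \tag{14}$$

where $\psi(x)=(2\pi v)^{-1/4}\exp(-x^2/4v+icx^2/2)$.

The pattern is therefore exactly the momentum distribution of the wave function $m\psi$, convolved with a Gaussian of variance $s^2$. This holds for every slit and every spectrum. If $m\psi$ consists of two equal real Gaussian peaks of rms width $\sigma_d$ and separation $d$, the convolution gives

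$$\mathcal V=\exp\left[-\frac{s^2d^2}{2(1+4\sigma_d^2s^2)}\right]\ge e^{-s^2d^2/2}. \tag{15}$$

The fringe period on the screen is $x_f=2\pi\hbar/(Md|\dot f(t_f)|)$, up to the factor $1+4\sigma_d^2s^2$.

Expanding the determinant in Eq. (14) gives

$$s^2=\frac{\bar n(\bar n+1)}{v}+\mathcal N_{kk}+\frac{\Sigma^0_{kk}\mathcal N_{xx}-\mathcal N_{xk}^2-2\Sigma^0_{xk}\mathcal N_{xk}}{v}. \tag{16}$$

By Cauchy–Schwarz, the last term is at most $(\eta+\sqrt\eta)\Sigma_{kk}$ in modulus, where $\eta\equiv\mathcal N_{xx}/v$. The detector jitter $\dot f(t_f)u(t_f)$ in Eq. (13) is negligible for the small end slopes used below. For small $\eta$ we thus have $s^2d^2/2=\Gamma_{\rm th}+\Gamma_v+\Gamma_G$, with

$$\Gamma_{\rm th}=\frac{\bar n(\bar n+1)d^2}{2v},\qquad\Gamma_v\le\frac{M^2S_0d^2}{2\hbar^2}\int\!\ddot f^{\,2}dt,\qquad\Gamma_G=\Lambda_Gd^2\!\int\!f^2dt. \tag{17}$$

The bound on $\Gamma_v$ holds whenever $S(\omega)\le S_0$ and is an equality for white noise. The term $\Gamma_G$ is present only if the DP model holds.

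### B. Expansion and refocusing

Equation (17) asks for the profile of least bending energy $\int\ddot f^2dt$, which is a cubic spline. A pure spline needs an infinite curvature $\kappa=-\ddot f/f$ at its ends. We therefore replace its ends by evolution in an inverted potential of frequency $\Omega$. With $B(z)=3z^2-2z^3$, we take

$$f(t)=\begin{cases}A_a\sinh\Omega t,&0\le t\le t_a,\\ B\big(1-|t-t_*|/\tau\big),&t_a\le t\le t_f-t_b,\\ A_b\sinh\Omega(t_f-t),&t_f-t_b\le t\le t_f.\end{cases} \tag{18}$$

The constants $A_a$ and $A_b$ make $f$ continuous. The derivative $\dot f$ is continuous if the values $z_a$ and $z_b$ of the spline argument at the junctions obey

$$\frac{6(1-z_j)}{\tau z_j(3-2z_j)}=\Omega\coth\Omega t_j,\qquad j=a,b. \tag{19}$$

Then $t_f=t_a+t_b+\tau(2-z_a-z_b)$. The end slopes $\dot f(0)$ and $|\dot f(t_f)|$ equal $6z_j(1-z_j)/(\tau\cosh\Omega t_j)$, for $j=a$ and $j=b$ respectively. The first sets the width of the wave at the slit, and the second sets the fringe period.

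The required curvature is $\kappa=-\Omega^2$ in the two tails, and between them

$$\kappa=\frac{6(2z-1)}{\tau^2z^2(3-2z)},\qquad z=1-\frac{|t-t_*|}{\tau}. \tag{20}$$

Assume $\Omega t_j\ge1$ and $\Omega\tau\ge3$, so that $z_j\le1/2$. We show that $|\kappa|\le\Omega^2$ throughout. For $z\ge1/2$ one has $0\le\kappa\le6/\tau^2$. For $z\le1/2$, the inequality $(1-2z)(3-2z)\le3(1-z)^2$ gives $|\kappa|\le(\dot f/f)^2/2$. Since $|\dot f/f|$ decreases with $z$, this is at most $\frac12\Omega^2\coth^2\Omega t_j<\Omega^2$.

The tails add no bending energy. In terms of the values at a junction, where $|\dot f|\ge\Omega f$, a tail contributes at most

$$\frac{\Omega^2f|\dot f|}{2}\le\frac{|\dot f|^3}{2f}=\frac{108z_j(1-z_j)^3}{(3-2z_j)\tau^3}.$$

The piece of spline that it replaces contributes $(36z_j-72z_j^2+48z_j^3)/\tau^3$. This is larger by $12z_j^2(3-3z_j+z_j^2)/[(3-2z_j)\tau^3]>0$. Each full half of the spline contributes $12/\tau^3$, so

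$$\int\ddot f^{\,2}dt\le\frac{24}{\tau^3}. \tag{21}$$

Also $\int f^2dt=26\tau/35$, up to terms of order $z_j^5\tau$. Note that Eq. (21) does not depend on $\Omega$ or on the magnification: the strong potential acts only while the arms nearly coincide.

We finally control $v$ and $\eta$. For $t\le t_*$ one has $|g(t)|=f(t)\int_t^{t_*}dt'/f^2$. This function is convex where $\kappa\le0$ and at most $\tau$ where $z\ge1/2$. Its initial value is $1/\dot f(0)$, which in our examples exceeds $\tau$ and is therefore its maximum. Solving for $g$ in the first tail then gives $|\dot g(0)|\le\Omega\coth(\Omega t_a)/\dot f(0)$. Let $\sigma_v^2=(2\bar n+1)\hbar\omega_1/(2M)$ be the initial velocity variance. Then

$$\Sigma^0_{xx}=\frac{\sigma_v^2}{\dot f(0)^2}\Big[1+O\Big(\frac{\Omega^2}{\omega_1^2}\Big)\Big],\qquad\eta\le\frac{(2S_0\Omega^4+A)\,t_*}{\sigma_v^2}+\frac{2\langle u^2\rangle}{v}, \tag{22}$$

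where the second relation follows from Eq. (12).

### C. Optimality

*White noise.* Let $\Omega\to\infty$ at fixed $\Omega t_a$ and $\Omega t_b$. Then $t_f\to2\tau$ and the end slopes vanish, and so does $\Sigma^0_{kk}$. Equations (14) and (21) bound the limit of $s^2$ by $192M^2S_0/(\hbar^2t_f^3)$. The slit $m$ can be chosen so that Eq. (15) applies. With $T=t_f$, this attains Eq. (6) up to the factor $1+\epsilon$, so the constant 96 cannot be improved.

*Arbitrary spectrum.* Let $Q_\infty$ be the infimum in Eq. (4) under the additional constraints $\sum_j\mu_j=\sum_j\mu_jt_j=0$, which eliminate $a$ and $b$. Clearly $Q\le Q_\infty$. As $\sigma_a,\sigma_b\to\infty$, these two sums tend to zero for nearly optimal weights. They can then be cancelled by vanishing weights at $0$ and $t_*$, where $\varphi_{t_*}=0$. Hence $Q\to Q_\infty$. In practice this limit only requires the thermal uncertainty of the sphere to exceed the vibration.

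Take nearly optimal weights for $Q_\infty$ and set $f(t)=\sum_j\mu_j\max(t_j-t,0)$. Then $f(t_*)=1$, $f(T)=0$, and $f$ vanishes for $t\le0$. Change the weight at $T$ slightly and renormalize. For all but finitely many such changes, $\dot f(T)\neq0$ and $f(t_j)\ne0$ for every $t_j<T$.

The short harmonic pulses $\kappa(t)=-\sum_{t_j<T}\mu_j\,\delta(t-t_j)/f(t_j)$ realize this profile. Equation (13) becomes $\delta k=-(M/\hbar)\sum_j\mu_ju(t_j)$, while $\Sigma^0_{kk}$ is arbitrarily small. By Eq. (14), $s^2$ can thus be made smaller than any number above $M^2Q_\infty/\hbar^2$. In this limit Eq. (5) is sharp for every spectrum, and anharmonic potentials, spins and feedback offer no advantage over a slit between quadratic potentials.

*DP test.* Omit the slit, so that the run measures momentum diffusion, as in Refs. [6,19]. The outcome $k$ is then Gaussian. For white noise and $\Sigma^0_{kk}\ll\mathcal N_{kk}$, the DP term multiplies its variance by $1+r_1$, where

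$$r_1=\frac{\Gamma_G}{\Gamma_v}\ge\frac{13A\tau^4}{420S_0}\ \xrightarrow{\ 2\tau\to T\ }\ \frac{AT^4}{517S_0}. \tag{23}$$

For $r_1\ll1$ the relative entropy is $r_1^2/4$. For small $\epsilon$ this is a fraction $(495/517)^2>0.9$ of the bound (10).

## IV. Ramped interferometer: implementation

In the four-wire guide of Ref. [4], the curvature is set by the distance $d_o$ between the outer wires. It equals $-(2\pi\times50\ \mathrm{Hz})^2$ at $d_o=14.3408R$, vanishes near $14.388R$, and is positive beyond. Our curvatures lie between $-(2\pi\times50\ \mathrm{Hz})^2$ and $85\ \mathrm{s}^{-2}$, within the range already used there. Equation (20) thus corresponds to a static taper of the outer wires along the direction of travel.

The slit of Ref. [4] is a measurement of $\hat x^2$ lasting $t_4=12.7$ ms. Its cavity adds a curvature of about $25\ \mathrm{s}^{-2}$, which we count as part of $\kappa$. During this measurement $f>0.998$ and $\hat x=f\hat X+\hbar g\hat K/M$. The second term is smaller than the slit width by a factor of order $\hbar t_4/(M\sigma_d^2)\approx3\times10^{-7}$. The measurement therefore acts as a function of $\hat X$, as assumed above. Following Ref. [4], we approximate its two peaks by Gaussians and post-select on their separation.

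The ramp does not ease the calibration of the potential. To first order, an error $\delta\kappa$ changes $c$ by $-(M/\hbar)\int\delta\kappa\,f^2dt$. A nonzero $c$ multiplies the visibility by $\exp(-c^2d^2\sigma_d^2/2)$. For $d=0.5$ μm one therefore needs

$$\Big|\int\delta\kappa\,f^2dt\Big|\ll\frac{\hbar}{Md\sigma_d}\approx5\times10^{-7}\ \mathrm{s}^{-1}.$$

This severe condition applies equally to the original protocol, whose $\int f^2dt$ is nearly the same. As in Ref. [4], we do not model the anharmonicity of the guide or flux noise in the circuits.

## V. Case study

We keep the niobium sphere, environment, cooling trap, slit width and fringe period of Ref. [4], as well as $\Omega=2\pi\times50$ Hz. We assume $\sqrt{S(\omega)}\le10^{-16}\ \mathrm{m}/\sqrt{\mathrm{Hz}}$ at all frequencies, which is the less demanding of the two levels used there. This noise heats the initial trap by $M\omega_1^3S_0/(2\hbar)\approx4$ phonons per second, against a cooling rate of $1.5\times10^3\ \mathrm{s}^{-1}$. We accordingly raise $\bar n$ from 0.057 to 0.06.

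The original protocol is a special case of Sec. III A. After the slit, its profile is $f=\cos\Omega t$ for a time $\pi/(4\Omega)$, followed by a decay $e^{-\Omega t}/\sqrt2$, with $t$ counted from the start of each step. These two steps alone give

$$\int\ddot f^{\,2}dt=\Big(\frac\pi8+\frac14\Big)\Omega^3+\frac{\Omega^3}{4}\approx2.77\times10^7\ \mathrm{s}^{-3}. \tag{24}$$

The table compares it with two ramps, using Eq. (17) and flat spectra throughout. The visibility excludes gas collisions, listed separately, and the detector resolution, which is common to all columns.

| | Ref. [4] | Ramp A | Ramp B |
|---|---|---|---|
| Separation $d$ | 0.5 μm | 0.5 μm | 2 μm |
| Run time $T$ | 596 ms | 595 ms | 1.26 s |
| Noise $\sqrt{S_0}$ (m/$\sqrt{\rm Hz}$) | $10^{-18}$ | $10^{-16}$ | $10^{-16}$ |
| $\int\ddot f^2dt$ (s$^{-3}$) | $2.77\times10^7$ | $\le1276$ | $\le112$ |
| $\Gamma_v$ | 0.40 | $\le0.185$ | $\le0.26$ |
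| $\Gamma_{\rm th}$ | 0.14 | 0.14 | 0.14 |
| Visibility without the DP term | 0.58 | 0.72 | 0.67 |
| $\Gamma_G$ | 18 | 20 | $7\times10^2$ |
| Probability of no gas collision | 0.69 | 0.69 | 0.45 |

For both ramps Eq. (22) gives $\eta<10^{-5}$. Without the DP term, the last term of Eq. (16) then changes the exponent by less than 0.004. Since $c^2\le\Sigma_{kk}/v$, the residual phase curvature changes $\mathcal V$ by less than 0.3%.

Ramp A lowers the vibrational dephasing by a factor $2.2\times10^4$, or about 150 in noise amplitude. Reference [4] neglects the dephasing during its rotation, which is the first term of Eq. (24). Even without that term the factor is $6\times10^3$.

Part of this gain could be had by slowing down the original rotation and inflation. To reach the same fringe period, however, they need a time $[\pi/4+\ln(\sqrt2\,\Omega/|\dot f(t_f)|)]/\Omega$. Even if they filled the whole 575 ms before the readout, this would force $\Omega>31\ \mathrm{s}^{-1}$. Their dephasing would still be more than 20 times that of the ramp.

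Ramp B separates the arms by a full diameter, so that the two positions of the sphere no longer overlap. At this separation the original protocol has $\Gamma_v>6$ even at $10^{-18}\ \mathrm{m}/\sqrt{\mathrm{Hz}}$.

In both examples the DP term erases the fringes, so observing them would falsify the model. This conclusion survives the exact DP rate for a homogeneous sphere [20]. For separations $\lambda R\le2R$, that rate multiplies the quadratic law by $1-3\lambda/8+\lambda^3/80$, which is at least 0.81 for ramp A and 0.35 for ramp B.

For $T=595$ ms, Limit 1 replaces the value $1276\ \mathrm{s}^{-3}$ by $192/T^3=911\ \mathrm{s}^{-3}$. At equal $M$, $d$, $T$ and vibrational dephasing, no chip-referenced scheme therefore tolerates a white noise amplitude even 1.2 times that of ramp A. Limit 2 gives $r\approx1$ at $1.3\times10^{-15}\ \mathrm{m}/\sqrt{\mathrm{Hz}}$. At $10^{-14}\ \mathrm{m}/\sqrt{\mathrm{Hz}}$, every chip-referenced test with this sphere and run time needs more than $2\times10^4$ runs.

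## VI. Conclusions & Final Remarks

We have shown that every chip-referenced experiment is a processing of one classical path, the motion of the chip relative to a free mass. This fixes the best possible visibility and bounds the reach of DP tests. A spline-shaped curvature ramp nearly attains both limits. Within the model of Ref. [4], it removes the need for $10^{-18}\ \mathrm{m}/\sqrt{\mathrm{Hz}}$ isolation and permits superpositions as large as the diameter of the sphere.

The gain lies at frequencies above a few hertz. Slower vibrations couple through the area $\int f\,dt$, which is about 0.26 s for both ramp A and the original protocol. Isolation near $10^{-16}\ \mathrm{m}/\sqrt{\mathrm{Hz}}$ around 1 Hz thus remains a major challenge. If the spectrum falls steeply and has no white floor, Eq. (6) does not apply. The optimum is then given by Eq. (4) and the construction of Sec. III C.

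At fixed mass, separation, run time and spectrum, the limits can be passed only by leaving the class of Eq. (1). A second test mass that shares the vibration would do so, as in the correlated interferometers of Pedernales and Plenio [21]. Equations (6) and (10) indicate when such a reference becomes necessary.

## Appendix: Experimental parameters

Chosen parameters are marked ⋆ and derived ones •. All values follow from the closed expressions in the text.

**Sphere and environment**

⋆ Niobium, density $8570\ \mathrm{kg/m^3}$, $R=1$ μm.
• $M=3.59\times10^{-14}$ kg and $M/\hbar=3.404\times10^{20}\ \mathrm{s/m^2}$.
• $\Lambda_G=4.08\times10^{14}\ \mathrm{m^{-2}s^{-1}}$ and $A=7.04\times10^{-27}\ \mathrm{m^2s^{-3}}$.
⋆ Temperature 50 mK and pressure $10^{-17}$ mbar. The collision time is 1.6 s, and black-body and surface decoherence are negligible [4].
⋆ $S_0=10^{-32}\ \mathrm{m^2/Hz}$, $\tau_c=0.1$ ms and $\langle u^2\rangle^{1/2}<1$ pm.

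**Cooling, split and measurement**

⋆ $\omega_1=2\pi\times2159$ Hz and $\bar n=0.06$.
• $\sigma_a^2=1.3\times10^{-26}\ \mathrm{m^2}$ and $\sigma_v=4.72$ nm/s.
⋆ $\sigma_d=11.6$ nm and $x_f=24.7$ nm.
⋆ Readout time 20 ms, included in $T$.

**Ramps** ($\Omega=2\pi\times50$ Hz)

| | Ramp A | Ramp B |
|---|---|---|
| ⋆ $\tau$ | 266 ms | 600 ms |
| ⋆ $\dot f(0)$ | $1.98\times10^{-2}\ \mathrm{s}^{-1}$ | $4.95\times10^{-3}\ \mathrm{s}^{-1}$ |
| • $-\dot f(t_f)$ | $1.49\times10^{-6}\ \mathrm{s}^{-1}$ | $3.74\times10^{-7}\ \mathrm{s}^{-1}$ |
| • $z_a\approx z_b$ | 0.0237 | 0.0106 |
| • $t_a$ | 12.6 ms | 11.9 ms |
| • $t_b$ | 42.8 ms | 42.1 ms |
| • $t_f$ | 575 ms | 1241 ms |
| • $\sqrt v$ | 239 nm | 954 nm |
| • $\kappa(t_*)$ | $85\ \mathrm{s}^{-2}$ | $17\ \mathrm{s}^{-2}$ |
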